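# Spectral Decomposition of Path Space in Higher Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the spectral decomposition of Arakawa, Nakanishi, Oshima and Tsuchiya from $\widehat{sl}_2$ to $\widehat{sl}_n$ at every level. The spectrum is parametrized by restricted paths and Young diagrams. Each degeneracy is a product of Borel–Weil modules of explicit varieties of subspaces, which for $n=2$ are projective lines. We also classify the perfect Kirillov–Reshetikhin crystals of untwisted type whose path space can be split into irreducible Yangian characters by local integrals of motion of bounded range. The only such crystals are those of $\widehat{sl}_2$, and the vector representation of $sl_n$ and its dual.

## §1. Introduction

The path space of a vertex model computes the characters of the integrable modules of an affine Lie algebra. Arakawa, Nakanishi, Oshima and Tsuchiya [1] decomposed the level $l$ path space of $\widehat{sl}_2$ according to the values of all the local energies. They labelled the spectrum by pairs consisting of a restricted path and a Young diagram. They showed that each degeneracy is a product of irreducible $sl_2$ characters, hence the character of an irreducible Yangian module, and they expected this link with hidden quantum symmetry to be universal. A related description of the $\widehat{sl}_2$ crystals is in [5].

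Kirillov, Kuniba and Nakanishi obtained irreducible Yangian characters for $\widehat{sl}_n$ at level one [2]. At higher level they described the degeneracies by nonmovable tableaux and by alternating sums of skew Schur functions [3]. They observed that these are in general not characters of tame Yangian modules, and left their representation-theoretic meaning open. Uglov [4] constructed Yangian actions at higher level, but on modules of $\widehat{gl}_n$, where the multiplets are larger.

This article has two aims. The first is to prove the theorem of [1] for all $n$ and $l$. We attach a restricted path $r$ and a Young diagram $a$ to each point $h$ of the spectrum, and show that the character of its eigenspace is
$$q^{d(r)+|a|_r}\prod_\beta \operatorname{ch}H^0(X_{r,\beta},\mathcal L)^* .$$
Here $\beta$ runs over the groups of equal rows of $a$, and $X_{r,\beta}$ is defined by explicit incidence conditions in a product of Grassmannians (Theorems 3.1 and 4.1). This supplies an interpretation of the kind sought in [3].

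The second aim is to find the exact extent of the Yangian phenomenon. In higher rank one might hope to restore it by adding further local integrals of motion, or by choosing another model. We allow any perfect Kirillov–Reshetikhin crystal of untwisted type and any operators of bounded range. We prove that the cases of [1] and [2] are, up to duality, the only ones (Theorem 6.1). We do not treat the conjecture of [1] on a canonical Yangian action on the $\widehat{sl}_2$-modules themselves.

Several of our tools come from earlier work. The varieties $X_{r,\beta}$ are cut out of Magyar's configuration varieties [6], and we study them by a toric degeneration in the manner of [7]. A splitting similar to that of §3 is used for cylindric plane partitions in [8]. The computations of §6 use ideas from $q$-characters [9] and from the residue description of simple modules [10].

Section 2 recalls the model. Section 3 parametrizes the spectrum, and Section 4 determines the degeneracy. Section 5 gives the resulting character formula. Section 6 contains the classification.

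## §2. Local energies and nonmovable tableaux

Fix $n\ge2$ and $l\ge1$, and put $V=\mathbb C^n$. Let $B$ be the set of words $b(1)\le\dots\le b(l)$ in the letters $1,\dots,n$. The local energy function is
$$H(b',b)=\min\{d\in\{0,\dots,l\} : b'(s)<b(s+d)\text{ for }1\le s\le l-d\}.\tag{2.1}$$

Let $\Lambda=\sum_{i=1}^n\bar h_i\Lambda_i$ be dominant of level $l$, with the indices of $\bar h_i$ and $\Lambda_i$ read modulo $n$. In the ground state $\bar p$, the word $\bar p_i$ contains the letter $\gamma$ exactly $\bar h_{i+\gamma-1}$ times. The path space $\mathcal P(\Lambda)$ consists of the sequences $p=(p_1,p_2,\dots)$ in $B$ with $p_i=\bar p_i$ for large $i$. Put
$$h_i(p)=H(p_{i+1},p_i),\qquad E(p)=\sum_i i\,(h_i(p)-\bar h_i),\qquad \operatorname{wt}p=\bar\Lambda+\sum_i(\operatorname{wt}p_i-\operatorname{wt}\bar p_i).$$

**Theorem 2.1** ([11]; see [3, §2]). *The character of the integrable module $L(\Lambda)$, with its highest vector in degree $0$, is $\sum_{p\in\mathcal P(\Lambda)}q^{E(p)}e^{\operatorname{wt}p}$.*

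Let $\operatorname{Sp}(\Lambda)$ be the set of sequences $h(p)=(h_i(p))_{i\ge1}$. Let $\mathcal P_h$ be the fibre over $h$, and put $\chi_h=\sum_{p\in\mathcal P_h}e^{\operatorname{wt}p}$.

Set $t_i=h_1+\dots+h_{i-1}$. Let $\kappa(h)$ be the skew diagram whose $i$-th row, counted upwards, occupies the columns $t_i+1,\dots,t_i+l$. In a semistandard tableau the entries increase weakly to the right and strictly downwards. Call such a tableau *movable at $i$* if $h_i>0$ and it stays semistandard when the rows above row $i$ are shifted one step to the left. Call it *nonmovable* if it is movable at no $i$.

**Proposition 2.2** ([3, §3]).

1. *$\operatorname{Sp}(\Lambda)$ consists of the sequences in $\{0,\dots,l\}$ such that $h_i+\dots+h_{i+n-1}\ge l$ for all $i$, and $h_i=\bar h_i$ for large $i$.*
2. *Writing $p_i$ in row $i$ identifies $\mathcal P_h$ with the set of nonmovable tableaux of shape $\kappa(h)$. The weight of a path is the sum of the weights of its columns.*

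For $j\in\mathbb Z$ put $\nu(j)=\#\{i\ge1:t_i<j\}$. Column $j\ge1$ occupies the set of rows
$$I_j=\{\nu(j-l)+1,\dots,\nu(j)\},\qquad c_j=|I_j|=\nu(j)-\nu(j-l).$$
It is *full* if $c_j=n$, and *short* otherwise.

**Main Problem.** *Parametrize $\operatorname{Sp}(\Lambda)$ as in [1], realize each $\chi_h$ by a natural module, and decide when local operators can produce Yangian multiplets.*

## §3. Decoding the spectrum

Picture a dominant weight $\sum m_x\Lambda_x$ as $m_x$ particles at each site $x\in\mathbb Z/n$. For $1\le d\le n-1$, the *jump* $(x,d)$ moves one particle from $x$ to $x-d$. It is allowed if $x$ is occupied and the sites $x-1,\dots,x-d+1$ are empty.

A *restricted path* is a sequence of weights $r=(r_0,\dots,r_N)$ with $r_0=l\Lambda_0$ and $r_N=\Lambda$, in which each $r_s$ arises from $r_{s-1}$ by an allowed jump $(x_s,d_s)$. Let $\mathcal R_N(\Lambda)$ be the set of these paths.

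Put $y_0=0$ and $y_s=x_s-d_s$. Let $g_s\in\{1,\dots,n\}$ be congruent to $x_s-y_{s-1}$, and set
$$\rho_s=1+\#\{\text{particles of }r_{s-1}\text{ at the sites }y_{s-1}+1,\dots,y_{s-1}+g_s-1\}.$$
Then $1\le\rho_s\le l$. We regard $a=(a_1,\dots,a_N)\in\mathbb Z_{\ge0}^N$ as the Young diagram with rows $a_1+\dots+a_s$, $1\le s\le N$.

**Theorem 3.1.** *There is a bijection*
$$\operatorname{Sp}(\Lambda)\longrightarrow\bigsqcup_{N\ge0}\mathcal R_N(\Lambda)\times\mathbb Z_{\ge0}^N,\qquad h\mapsto(r,a),$$
*such that the short columns of $\kappa(h)$ have heights $n-d_s$ and stand at the positions*
$$j_s=\sum_{s'\le s}(\rho_{s'}+l\,a_{s'}),\qquad 1\le s\le N.\tag{3.1}$$

*Proof.* We have $h_i=\#\{j:\nu(j)=i\}$. So the sequences in $\{0,\dots,l\}$ satisfying the inequalities of Proposition 2.2 correspond to the nondecreasing functions $\nu$ that vanish for $j\le0$ and satisfy $1\le c_j\le n$ for $j\ge1$.

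Put $\Lambda^{(j)}=\Lambda_{\nu(j-l+1)}+\dots+\Lambda_{\nu(j)}$. Then $\Lambda^{(0)}=l\Lambda_0$, and a full column leaves this weight unchanged. The condition $h_i=\bar h_i$ for large $i$ says that there are finitely many short columns and that the final weight is $\Lambda$. We define $r_s=\Lambda^{(j_s)}$, where $j_0=0$ and $j_1<j_2<\cdots$ are the short columns.

Suppose that $\nu$ has been constructed up to $j=j_{s-1}$. Let $w_1\le\dots\le w_l$ be its last $l$ values, and put $w_0=w_l-n$. Then $w_0\equiv y_{s-1}$. Also $w_0<w_1$, because either $j=0$ or column $j$ is short.

Any number of full columns may follow. Suppose the next short column stands at $j+la+\rho$, with $a\ge0$ and $1\le\rho\le l$, and has height $n-d$. The value of $\nu$ there is $w_\rho+n(a+1)-d$, and the preceding value is $w_{\rho-1}+n(a+1)$. The only constraint is therefore
$$w_\rho-w_{\rho-1}\ge d.$$
The numbers $w_1,\dots,w_l$ lie in $(w_0,w_0+n]$. So the constraint says exactly that the jump $(w_\rho,d)$ is allowed and that $\rho$ is the first index with the value $w_\rho$. The latter condition means $\rho=\rho_s$.

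Thus choosing the next short column is the same as choosing an allowed jump and an arbitrary integer $a_s\ge0$. ∎

In the notation of this proof, if $j_s=j_{s-1}+1$, then these two columns share
$$w_l-w_1=n-g_s\tag{3.2}$$
rows.

Let $\theta(e)$ be the sum of the first $e$ terms of the sequence in which $0,1,2,\dots$ are repeated $\bar h_0,\bar h_{-1},\bar h_{-2},\dots$ times. With $\bar D=\sum_{i=1}^n(n-i)\bar h_i$, define
$$d(r)=\sum_s d_s\Big\lfloor\frac{\rho_1+\dots+\rho_s-1}{l}\Big\rfloor-\theta\Big(\frac{\sum_sd_s-\bar D}{n}\Big),\qquad |a|_r=\sum_sd_s(a_1+\dots+a_s).$$

**Proposition 3.2.** *Every $p\in\mathcal P_h$ has energy $d(r)+|a|_r$.*

*Proof.* Let $\bar\nu$ be the function belonging to the ground state, and put $e=\sum_i(h_i-\bar h_i)$. Proposition 2.2 gives $e\ge0$. We have $\nu(j)=\bar\nu(j-e)$ for large $j$. Hence, for large $T$,
$$E(p)=\sum_{j\le lT}\nu(j)-\sum_{j\le lT-e}\bar\nu(j).$$
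The value $\nu(j)$ equals $n\lceil j/l\rceil$ minus the sum of those $d_s$ for which $j_s\le j$ and $j_s\equiv j \pmod l$. Therefore
$$\sum_{j\le lT}\nu(j)=\tfrac12nlT(T+1)-\sum_sd_s\big(T-\lfloor(j_s-1)/l\rfloor\big).$$
For $\bar\nu$ this sum is $\frac12nlT(T+1)-\bar DT$, and its last $e$ terms add up to $neT-\theta(e)$. Thus
$$E(p)=\sum_sd_s\lfloor(j_s-1)/l\rfloor-\theta(e)+T\Big(ne-\sum_sd_s+\bar D\Big).$$
The coefficient of $T$ must vanish, and (3.1) gives the result. ∎

For $n=2$ every $d_s$ equals $1$, and we recover the decoding map and the energy formula of [1].

**Example 3.3.** Take $n=3$, $l=2$, $\Lambda=2\Lambda_0$ and $h=(1,1,2,0,0,2,0,0,2,\dots)$. The column heights are $1,2,2,1,3,3,\dots$. We obtain
$$r=(2\Lambda_0,\ \Lambda_0+\Lambda_1,\ \Lambda_1+\Lambda_2,\ \Lambda_0+\Lambda_2,\ 2\Lambda_0),\qquad a=0.$$
Here $(d_s)=(2,1,1,2)$, all $\rho_s=1$, all $g_s=2$ for $s\ge 2$, and $d(r)=3$.

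## §4. Degeneracy as a space of sections

Cut $\{1,\dots,N\}$ just before every $s\ge2$ with $a_s>0$. We call the resulting intervals the *blocks* of $a$.

For an interval $\beta$, let $X_{r,\beta}$ be the reduced projective variety of families $(U_s)_{s\in\beta}$ of subspaces of $V$ such that
$$\begin{aligned}&\dim U_s=n-d_s,\\ &\dim(U_{s-1}\cap U_s)\ge n-g_s&&\text{if }\rho_s=1,\\ &U_s\cap U_{s+1}\cap\dots\cap U_{s'}\ne0&&\text{if }\rho_{s+1}+\dots+\rho_{s'}\le l,\end{aligned}\tag{4.1}$$
where all indices of subspaces lie in $\beta$. It contains every family taken from a single complete flag, so it is nonempty. Let $\mathcal L$ be the restriction of the product of the Plücker bundles, and put $\chi_{r,\beta}=\operatorname{ch}H^0(X_{r,\beta},\mathcal L)^*$.

**Theorem 4.1.** *Let $h$ correspond to $(r,a)$. Put $X_h=\prod_\beta X_{r,\beta}$, the product being over the blocks of $a$. For every $k\ge1$, the higher cohomology of $\mathcal L^k$ on $X_h$ vanishes, every section extends to the product of Grassmannians, and*
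$$\operatorname{ch}H^0(X_h,\mathcal L^k)^*=\chi_{kh},$$
*where $kh\in\operatorname{Sp}(k\Lambda)$ is taken at level $kl$. In particular,*
$$\sum_{p\in\mathcal P_h}q^{E(p)}e^{\operatorname{wt}p}=q^{d(r)+|a|_r}\prod_\beta\chi_{r,\beta}.\tag{4.2}$$

Concretely, $\chi_{r,\beta}$ is the character of the span of the lines $\bigotimes_s\bigwedge^{n-d_s}U_s$, where $(U_s)$ runs over $X_{r,\beta}$.

For $n=2$, the last condition in (4.1) makes all the lines in a block coincide. Then $X_{r,\beta}=\mathbb P^1$ and $\mathcal L=\mathcal O(|\beta|)$, so (4.2) becomes [1, Theorem 4.2].

**Example 4.2.** In Example 3.3, $X_h$ consists of two lines and two planes in $\mathbb C^3$, with each line contained in each plane. It has two components, one where the lines coincide and one where the planes coincide. They meet along the flag variety, and $\chi_h=\mathbf{27}+\mathbf{10}+\overline{\mathbf{10}}$.

We prove Theorem 4.1 in four steps.

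**(Step 1.)** We pass to a finite diagram.

Choose $M>2l$ such that all columns $j>M-2l$ are full. Let $\kappa$ consist of the first $M$ columns of $\kappa(h)$, and let its rows have lengths $\ell_1,\dots,\ell_m$. Put
$$A=\{i:h_i>0,\ t_{i+1}+l\le M\},\qquad K_i=\{t_i+1,\dots,t_{i+1}+l\}.$$
The set $K_i$ consists of the columns of $\kappa(h)$ that meet row $i$ or row $i+1$.

If $h_i>0$ and $i\notin A$, all columns in $K_i$ are full. Column $t_{i+1}$ then has the entry $1$ in row $i$, so no tableau is movable at $i$. Let $k\kappa$ be obtained from $\kappa$ by repeating each column $k$ times. It follows that $\mathcal P_{kh}$ is the set of semistandard tableaux of shape $k\kappa$ that are movable at no $i\in A$.

We now index subspaces by columns, with $U_j=V$ for a full column. Define
$$Y=\{(U_j):\dim U_j=c_j,\ \dim(U_j\cap U_{j+1})\ge|I_j\cap I_{j+1}|\},\qquad Z_i=\Big\{U\in Y:\bigcap_{j\in K_i}U_j\ne0\Big\}.$$
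Short columns in different blocks are more than $l$ apart. By (3.1) and (3.2), $X_h$ is therefore the locus in $Y$ where $U_j\cap\dots\cap U_{j+l}\neq0$ for all $j\ge1$.

Each such window of $l+1$ columns lies in $K_i$ for $i=\nu(j)$, and this $i$ has $h_i>0$. Conversely, suppose $h_i>0$. On $Y$ we have
$$U_{t_i+1}\supset\dots\supset U_{t_{i+1}},\qquad U_{t_i+l+1}\subset\dots\subset U_{t_{i+1}+l}.$$
So the intersection over $K_i$ equals the intersection over the window starting at $t_i+1$. Hence
$$X_h=Y\cap\bigcap_{i\in A}Z_i.\tag{4.3}$$

**(Step 2.)** We parametrize $Y$ and $Z_i$.

Fix $i\in A$. For $t_i<j\le t_{i+1}$, obtain $I'_j$ from $I_j$ by replacing $i$ with $i+1$. For all other $j$ put $I_j'=I_j$.

**Lemma 4.3.** *As $(v_1,\dots,v_m)$ runs over general points of $V^m$, the families $U_j=\operatorname{span}(v_s:s\in I_j)$ form a dense subset of $Y$. With $I'_j$ in place of $I_j$, they form a dense subset of $Z_i$.*

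*Proof.* These families clearly lie in $Y$ and $Z_i$ respectively. To prove density for $Y$, add one column at a time. Forgetting an end column is a locally trivial fibration with a Schubert variety as fibre. So it suffices to show that the new subspace runs through a dense subset of the fibre while the old subspaces stay fixed.

Let $I$ be the index set of the current end column, and $I^+$ that of the new one. To each $v_s$ with $s\in I\cap I^+$, add an arbitrary combination of the vectors indexed by $I\setminus I^+$. This fixes the old subspaces, provided that

$(*)$ every old column containing such an $s$ also contains $I\setminus I^+$.

The span of the modified $v_s$ is then a general subspace of dimension $|I\cap I^+|$ in the end subspace. The vectors indexed by $I^+\setminus I$ have not yet been used, so they are free. This gives density in the fibre.

Condition $(*)$ holds for any sequence of intervals, possibly empty, with weakly increasing endpoints. This proves the first assertion.

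For $Z_i$, begin with the columns in $K_i$, all of which contain $i+1$. Delete this index and renumber. The sets become the intervals $(\nu(j-l),\nu(j)-1]$, so every positive overlap drops by one. Apply the first assertion in $V/\mathbb Cv_{i+1}$. It gives a dense set of the families $(U_j)_{j\in K_i}$ that satisfy the conditions of $Y$ and contain $v_{i+1}$.

Now add the remaining columns, first on the right and then on the left. We check $(*)$.

- On the right, $s\ge i+2$ whenever $I\setminus I^+\neq\emptyset$. Only unmodified intervals contain such an $s$, so $(*)$ holds.
- On the left, $s\le i-1$. An old column containing $s$ contains the elements of $I\setminus I^+$ below $i$, by the interval property. The only other possible element is $i+1$, which occurs at the first step. At that step, every old column containing $s$ lies in $K_i$ and so contains $i+1$. ∎

**(Step 3.)** We find the coordinate ring.

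Write $v_i=(z_{i1},\dots,z_{in})$, and put $\partial_i=\sum_\gamma z_{i+1,\gamma}\,\partial/\partial z_{i\gamma}$. Consider any skew diagram with row lengths $\ell_i$, in which row $i+1$ starts $\eta_i$ steps to the right of row $i$. Let
$$S(\ell,\eta)=\{f\in\mathbb C[z]:\ f\text{ is homogeneous of degree }\ell_i\text{ in each }v_i,\ \ \partial_i^{\eta_i+1}f=0\text{ for }i<m\}.$$
For a semistandard tableau $T$ of this shape, let $f_T$ be the product, over its columns, of the minors of $z$ given by the rows and the entries of that column.

Assign to $z_{i\gamma}$ the weight $-i\gamma$. By the rearrangement inequality, $f_T$ has a unique heaviest monomial $z^T$. Its exponent of $z_{i\gamma}$ is the number $T_{i\gamma}$ of letters $\gamma$ in row $i$. In particular $z^T$ determines $T$.

The following description of skew Schur modules is classical.

**Lemma 4.4.** *Every product of one minor from each column lies in $S(\ell,\eta)$, and the $f_T$ form a basis of this space.*

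*Proof.* The operator $\partial_i$ kills a minor unless its column contains $i$ but not $i+1$. There are at most $\eta_i$ such columns, and $\partial_i^2$ kills every minor. This proves the first claim. The $f_T$ are independent because the $z^T$ are distinct.

Write the diagram as $\lambda/\mu$. By $(GL_m,GL_n)$ duality, $\mathbb C[z]=\bigoplus_\pi V^{(m)}_\pi\otimes V^{(n)}_\pi$, and the $\partial_i$ are the simple raising operators $e_\alpha$ of $gl_m$. By [12], the vectors of weight $\lambda-\mu$ in $V_\pi^{(m)}$ killed by all $e_\alpha^{\langle\mu,\alpha^\vee\rangle+1}$ form a space of dimension $c^\lambda_{\mu\pi}$. Hence
$$\dim S(\ell,\eta)=\sum_\pi c_{\mu\pi}^\lambda\dim V_\pi^{(n)},$$
which is the number of semistandard tableaux. ∎

Return to $\kappa$, and put $R=\bigoplus_{k\ge0}S(k\ell,kh)$. A tableau of shape $k\kappa$ splits into $k$ tableaux of shape $\kappa$, by taking corresponding copies of the columns. So the ring $R$ is generated in degree one. By Lemmas 4.3 and 4.4, it is the homogeneous coordinate ring of $Y$ in the Segre–Plücker embedding.

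Let $i\in A$. Send $f\in R_k$ to the coefficient of $\tau^{kh_i}$ in $f(\dots,v_i+\tau v_{i+1},\dots)$. This is a ring homomorphism, because $kh_i$ is the highest possible power of $\tau$. On a product of minors it replaces each $I_j$ by $I_j'$. By Lemma 4.3, its kernel
$$J_i=\bigoplus_{k\ge1}S(k\ell,kh-\mathbf 1_i)$$
is the ideal of $Z_i$. Here $\mathbf 1_i$ is the $i$-th unit vector. By (4.3), the zero set of $J=\sum_{i\in A}J_i$ is $X_h$.

For a tableau $T$ of shape $k\kappa$, let $A(T)$ be the set of $i\in A$ at which it is movable. Perform all these shifts to get a tableau $T'$, and put $f'_T=f_{T'}$. This polynomial lies in $R_k$, lies in $J_i$ for each $i\in A(T)$, and has heaviest monomial $z^T$. Comparing dimensions by Lemma 4.4 gives
$$\{f'_T\}\text{ is a basis of }R_k,\qquad\{f'_T:i\in A(T)\}\text{ is a basis of }(J_i)_k.\tag{4.4}$$
Consequently the $f_T$ with $T\in\mathcal P_{kh}$ give a basis of $(R/J)_k$, and the dual of this space has character $\chi_{kh}$.

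**(Step 4.)** We show that $R/J$ is reduced and compute the cohomology.

The tableaux of all the shapes $k\kappa$ are the lattice points of the rational cone
$$k\ge0,\quad T_{i\gamma}\ge0,\quad\sum_\gamma T_{i\gamma}=k\ell_i,\quad \sigma_{i\gamma}:=kh_i+\sum_{\gamma'<\gamma}T_{i+1,\gamma'}-\sum_{\gamma'\le\gamma}T_{i\gamma'}\ge0\quad(i<m).$$
A tableau is movable at $i\in A$ exactly when $\sigma_{i\gamma}>0$ for all $\gamma$. Hence the nonmovable tableaux are the lattice points of a union $\Sigma$ of faces of this cone.

For any union of faces $\Sigma'$, let $C_{\Sigma'}$ be the quotient of the semigroup ring of the cone by the monomials outside $\Sigma'$. This ring is reduced. By (4.4), $C_\Sigma$ is the associated graded ring of $R/J$ for the weight filtration. So $R/J$ is reduced, and it is the homogeneous coordinate ring of $X_h$.

We claim that for $k\ge1$ the sheaf $\mathcal O(k)$ on $\operatorname{Proj}C_{\Sigma'}$ has no higher cohomology, and that its space of sections is $(C_{\Sigma'})_k$. For a single face this is the standard statement for the toric variety of a lattice polytope [13, Chapter 3].

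Otherwise write $\Sigma'=F\cup\Sigma''$, where $F$ is a maximal face and $\Sigma''$ is the union of the other maximal faces. There is an exact sequence
$$0\to C_{\Sigma'}\to C_F\oplus C_{\Sigma''}\to C_{F\cap\Sigma''}\to0.$$
The claim follows from its long exact cohomology sequence, by induction on the number of faces.

The weight filtration gives a flat projective degeneration of $X_h$ to $\operatorname{Proj}C_\Sigma$. By semicontinuity, $\mathcal L^k$ has no higher cohomology on $X_h$, and $\dim H^0(X_h,\mathcal L^k)\le\dim(R/J)_k$. Since $(R/J)_k$ injects into $H^0(X_h,\mathcal L^k)$, the two spaces are equal.

Formula (4.2) now follows from the Künneth formula and Proposition 3.2. This completes the proof of Theorem 4.1. ∎

## §5. Character formula

The factor $\chi_{r,\beta}$ does not depend on the sizes of the nonzero $a_s$, so we can sum over the Young diagrams. For $r\in\mathcal R_N(\Lambda)$ put $D_s=d_s+\dots+d_N$.

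**Proposition 5.1.** *For every $n$, $l$ and $\Lambda$,*
$$\operatorname{ch}L(\Lambda)=\sum_{N\ge0}\ \sum_{r\in\mathcal R_N(\Lambda)}q^{d(r)}\sum_{1=s_1<\dots<s_b\le N}q^{D_{s_2}+\dots+D_{s_b}}\prod_{i=1}^b\frac{\chi_{r,[s_i,\,s_{i+1}-1]}}{1-q^{D_{s_i}}},$$
*where $s_{b+1}=N+1$, and the innermost sum is $1$ for $N=0$.*

*Proof.* Combine Theorems 2.1, 3.1 and 4.1, and write $|a|_r=\sum_sa_sD_s$. If the blocks begin at $s_1,\dots,s_b$, then $a_1\ge0$, the entries $a_{s_2},\dots,a_{s_b}$ are positive, and the other entries vanish. Summing the geometric series gives the formula. ∎

For $n=2$ the innermost sum is independent of $r$, and we recover the factorized character formula of [1, §5].

## §6. The extent of the Yangian symmetry

In this section $\mathfrak g$ is any simple Lie algebra, and $B$ is a perfect Kirillov–Reshetikhin crystal of level $l$ for the untwisted affine algebra $\widehat{\mathfrak g}$. We use Kashiwara's tensor convention and write paths as $\cdots\otimes p_2\otimes p_1$.

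By [11], $\mathcal P(\Lambda)$ is the crystal of $L(\Lambda)$. The energy $E(p)=\sum i\,(h_i(p)-h_i(\bar p))$ is the number of operators $f_0$ needed to reach $p$ from the ground state.

A *local family of range $R$* is a sequence of functions
$$\phi_i(p)=\phi_i(p_{i+R-1}\otimes\dots\otimes p_i),\qquad i\ge1,$$
each constant on the classical connected components of $B^{\otimes R}$. Their values may lie in any set, and we may assume $R\ge2$. A *multiplet* is a nonempty joint level set of the $\phi_i$ in some $\mathcal P(\Lambda)$. Multiplets are stable under the classical crystal operators.

We call the family *Yangian* if

- **(Y1)** every local energy $h_i$ is constant on each multiplet;
- **(Y2)** the character of each multiplet is the $\mathfrak g$-character of an irreducible finite-dimensional $Y(\mathfrak g)$-module.

If $\phi_i$ does not depend on $i$, then (Y1) just says that $E$ is constant on multiplets. Indeed, $h_i(p)-h_i(\bar p)$ is the second difference of the energies of the tails of $p$.

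**Theorem 6.1.** *A Yangian local family exists if and only if either $\mathfrak g=sl_2$, or $\mathfrak g=sl_n$ and $B$ is $B^{1,1}$ or $B^{n-1,1}$. In all other cases, (Y1) and (Y2) cannot both hold even on $\mathcal P(l\Lambda_0)$.*

The proof rests on two lower bounds for weight multiplicities. Let $L$ be an irreducible finite-dimensional $Y(sl_n)$-module of highest weight $\lambda$. For a set $S$ of nodes, put $k_S=\dim L_{\lambda-\sum_{i\in S}\alpha_i}$.

**Lemma 6.2.**

1. *If $x$ and $y$ are adjacent nodes, then $k_{xy}\ge k_xk_y+|k_x-k_y|$.*
2. *Let $x=y-1$ and $z=y+1$. Suppose that $\langle\lambda,\alpha_x^\vee\rangle=\langle\lambda,\alpha_z^\vee\rangle=1$, that $k_y=2$, and that $k_{xy},k_{yz}\le3$. Then $k_{xyz}\ge6$.*

*Proof.* We use Drinfeld's generators $X^\pm_{i,s}$ and $\xi_i(u)=1+\sum_s\xi_{i,s}u^{-s-1}$ [14, Chapter 12]. For a polynomial $f=\sum f_sw^s$, put $X_i^\pm[f]=\sum f_sX^\pm_{i,s}$. Let $\operatorname{Res}$ denote the coefficient of the $(-1)$-st power in the expansion at infinity. With $(c_{ij})$ the Cartan matrix, the defining relations give
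$$[X_i^+[f'],X_j^-[f]]=\delta_{ij}\operatorname{Res}ff'\xi_i,\qquad \xi_j(u)X_i^-[f]=X_i^-[f(w)G_{ij}(u-w)]\,\xi_j(u),\tag{6.1}$$
where $G_{ij}(u)=(u-c_{ij}/2)/(u+c_{ij}/2)$. For adjacent nodes this is $G(u)=1+1/(u-\frac12)$.

On the highest vector $v$, the series $\xi_i(u)$ acts by $\psi_i(u)=P_i(u+1)/P_i(u)$, where $P_i$ is a monic polynomial of degree $\langle\lambda,\alpha_i^\vee\rangle$. Write $\psi_i=\mathsf q_i/\mathsf p_i$ in lowest terms.

Let $v'$ be a joint eigenvector of weight $\lambda-\sum_{j\in S}\alpha_j$, with rational eigenvalues $\psi'_j$, and let $i\notin S$. Then $X_i^+$ kills $v'$. By (6.1), the kernel of $f\mapsto X_i^-[f]v'$ is an ideal, and it is contained in the ideal generated by the denominator of $\psi_i'$. Hence:

$(\dagger)$ each pole $w$ of $\psi'_i$ yields a joint eigenvector with eigenvalues $\psi'_j(u)G_{ij}(u-w)$.

For $v'=v$, irreducibility shows that the kernel is exactly $(\mathsf p_i)$. Thus $k_i=\deg\mathsf p_i=\deg\mathsf q_i$.

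(1) Define functionals on $\mathbb C[s,t]$ by
$$\mathcal A(f)=\operatorname{Res}_s\operatorname{Res}_t\frac{f\,\psi_x(s)\psi_y(t)}{t-s-\frac12},\qquad \mathcal B(f)=\operatorname{Res}_t\operatorname{Res}_s\frac{f\,\psi_x(s)\psi_y(t)}{s-t-\frac12}.$$
Let $f=f_1(s)f_2(t)$ and $f'=f'_1(s)f'_2(t)$. By (6.1), the vector $[X_y^-[f_2],X_x^-[f_1]]v$ is sent

- to $\mathcal A(ff')v$ by $X_x^+[f_1']X_y^+[f_2']$;
- to $-\mathcal B(ff')v$ by $X_y^+[f_2']X_x^+[f_1']$.

So $k_{xy}$ is at least the dimension of the $\mathbb C[s,t]$-module $\mathcal M$ generated by $\mathcal A$ and $\mathcal B$.

The element $\Pi=(t-s-\frac12)\mathcal A$ is the product of the two one-variable residue functionals. It generates a submodule of dimension $k_xk_y$, which is killed by $\mathsf p_x(s)$ and by $\mathsf p_y(t)$.

Next, $\mathsf p_x(s)\mathcal A=0$, while $\mathsf p_y(t)\mathcal A$ is the functional
$$f\mapsto\operatorname{Res}_sf(s,s+\tfrac12)\,\psi_x(s)\,\mathsf q_y(s+\tfrac12).$$
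This generates a module of dimension $k_x-\gamma$, where $\gamma=\deg\gcd(\mathsf p_x(s),\mathsf q_y(s+\frac12))$. The symmetric statements hold for $\mathcal B$, with $\gamma'=\deg\gcd(\mathsf p_y(t),\mathsf q_x(t+\frac12))$.

The map $(\mathsf p_y(t),\mathsf p_x(s)):\mathcal M\to\mathcal M\oplus\mathcal M$ kills $\Pi$, and its image is the direct sum of these two modules. Therefore
$$k_{xy}\ge k_xk_y+(k_x-\gamma)+(k_y-\gamma').\tag{6.2}$$
Since $\gamma,\gamma'\le\min(k_x,k_y)$, part (1) follows.

(2) Write $\psi_x=(u-a+1)/(u-a)$. As $k_{xy}\le3$, inequality (6.2) forces $\gamma=\gamma'=1$. So $\psi_y$ has a zero at $a+\frac12$ and a pole at $a-\frac32$.

The zeros and poles of a function $P(u+1)/P(u)$ can be matched so that each pole exceeds its zero by a positive integer. This is clear before cancellation, and each cancellation preserves it. Hence
$$\psi_y=\frac{(u-b')(u-a-\frac12)}{(u-a+\frac32)(u-b)},$$
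where $b-a-\frac12$ and $a-\frac32-b'$ are positive integers. In particular $a$ is determined by $\psi_y$. The same argument for $z$ therefore gives $\psi_z=\psi_x$.

Apply $(\dagger)$ at the three nodes in succession, and record the poles used as a triple $(w_x,w_y,w_z)$.

- Use the order $x,z,y$. The function $\psi_y(u)G(u-a)^2$ has poles at $a-\frac32$, $a+\frac12$ and $b$. This gives three triples $(a,w_y,a)$.
- Use the order $y,x,z$, starting with the pole $b$. The function $\psi_x(u)G(u-b)$ has poles at $a$ and $b+\frac12$. This gives the four triples $(w_x,b,w_z)$ with $w_x,w_z\in\{a,b+\frac12\}$.

The two lists have only $(a,b,a)$ in common, so there are six triples. The coefficient of $u^{-2}$ in $\log G_{ij}(u-w)$ is $-c_{ij}w$, and the Cartan matrix is invertible. Distinct triples therefore give distinct joint eigenvalues, and $k_{xyz}\ge6$. ∎

*Proof of Theorem 6.1.* In the listed cases the local energies themselves form a Yangian family. For $sl_2$ this is [1, Theorem 4.2], since a generic tensor product of evaluation modules is irreducible [14]. For $B^{1,1}$ it is [2, §6], and $B^{n-1,1}$ follows by the diagram automorphism.

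Now suppose that a Yangian family exists in some other case.

**(Step 1.)** Let $\mathfrak g$ not be of type $A$. The degree one part of $L(l\Lambda_0)$ is the adjoint representation. So the paths of energy one form a single classical component, which is a multiplet by (Y1). But outside type $A$ the adjoint representation does not extend to $Y(\mathfrak g)$ ([15]; see also [14, §12.1]). This contradicts (Y2).

**(Step 2.)** It remains to treat $\mathfrak g=sl_n$, $n\ge3$, and $B=B^{y,l}$. We construct a test multiplet.

As a classical crystal, $B$ is $B(l\omega_y)$. Let $u$ be its highest element, and let $\deg b$ be the coefficient of $\alpha_y$ in $l\omega_y-\operatorname{wt}b$. If $b'\otimes b$ lies in a component of highest weight $\mu$, let $D(b'\otimes b)$ be the coefficient of $\alpha_y$ in $2l\omega_y-\mu$. The local energy is a constant minus $D$ [16].

The tensor rule gives
$$D(b\otimes u)=0,\qquad D(u_{\rm low}\otimes b)=0,\qquad D(u\otimes b)=\deg b,\tag{6.3}$$
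where $u_{\rm low}$ is the lowest element. For the last identity, note that $\varepsilon_y(b)\le l$, so $e_y$ is never used in raising $u\otimes b$. The ground state of $\mathcal P(l\Lambda_0)$ is periodic with period dividing $n$, and it begins with $\bar p_1=u_{\rm low}$.

Choose sites $i_1<\dots<i_c$, called *defects*, and a multiple $J$ of $n$. We require all the gaps in $0<i_1<\dots<i_c<J$ to exceed $2R$. Let $p^0$ be the path equal to $f_yu$ at the defects, to $u$ at the other sites $i\le J$, and to $\bar p$ beyond $J$. Let $F$ be its multiplet, and put $\lambda=\operatorname{wt}p^0=Jl\omega_y-c\alpha_y$.

Let $p\in F$. By (Y1), the tail of $p$ beyond $J$ has energy zero, so it is the ground state. For $i\le J$, the number $D(p_{i+1}\otimes p_i)$ is $1$ at the defects and $0$ elsewhere. By (6.3), $p_i\ne u$ at each defect. So $\lambda$ is the highest weight of $F$, and by (Y2) the multiplicities $k_S$ of $F$ satisfy Lemma 6.2.

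**(Step 3.)** We estimate $k_S$, where $S$ consists of $y$ or its neighbours. Let $x$ be a neighbour of $y$.

First, $k_x=c$. Indeed, the only candidates arise from $p^0$ by replacing $f_yu$ with $f_xf_yu$ at one defect. On each window of $R$ sites this replacement either does nothing or acts as $f_x$. So all these paths lie in $F$.

Next let $y\in S$, so that $\sum_{i\le J}\deg p_i=c+1$. If a defect had degree two, the next site would be $u$, and (6.3) would give $D=2$. Hence the defects have degree one, and there is exactly one further site $i$ of degree one. If $i<J$, then (6.3) forces $p_{i+1}\ne u$. Two types of path remain.

- *Type I: $i=J$.* An element of degree one is determined by its weight. Each root of $S\setminus\{y\}$ is assigned to one of $c+1$ sites. So there are at most $(c+1)^{|S|-1}$ such paths. One of them, for $S=\{y\}$, is $f_yp^0\in F$.
- *Type II: $i=i_s-1$ for some $s$, and $D(p_{i_s}\otimes p_{i_s-1})=0$.*

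Suppose $l\ge2$ and $S\subset\{x,y\}$. Then the two elements in Type II lie in the $sl_3$ crystal generated from $u$ by $f_y$ and $f_x$. They are words $1^{l-1}\gamma'$ and $1^{l-1}\gamma$ with $\gamma,\gamma'>1$. By (2.1), $D=0$ would require $1\ge\gamma$. So Type II does not occur.

Suppose $l=1$. Then $D(b'\otimes b)=0$ means that the column $b'$ is entrywise at least the column $b$. Each root of $S\setminus\{y\}$ is subtracted only once, so Type II requires $p_{i_s-1}=f_yu$.

**(Step 4.)** We derive a contradiction.

For $l=1$, call a site $i>2R$ *blind* if no $\phi_j$ distinguishes the following two sequences, which equal $u$ at all other sites:

- the sequence with $f_yu$ at site $i$;
- the sequence with $f_yu$ at both $i$ and $i-1$.

Suppose first that $l\ge2$, or that $l=1$ and no site is blind. Take $c=3$. No path of Type II with $S\subset\{x,y\}$ lies in $F$. For $l\geq2$ this was shown above. For $l=1$, such a path reads $f_yu\otimes f_yu$ or $f_x(f_yu\otimes f_yu)$ near $i_s$, so some $\phi_j$ distinguishes it from $p^0$. Thus
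$$k_x=3,\qquad k_y=1,\qquad k_{xy}\le4.$$
But Lemma 6.2(1) requires $k_{xy}\ge5$.

Finally suppose that $l=1$ and some site is blind. Since $B$ is not $B^{1,1}$ or $B^{n-1,1}$, the node $y$ has two neighbours $x$ and $z$. Take $c=1$, and place the defect at the blind site. Then $\langle\lambda,\alpha_x^\vee\rangle=\langle\lambda,\alpha_z^\vee\rangle=1$.

For each $S\ni y$ there is at most one path of Type II, and for $S=\{y\}$ it belongs to $F$. Hence
$$k_y=2,\qquad k_{xy},k_{yz}\le3,\qquad k_{xyz}\le5.$$
This contradicts Lemma 6.2(2). ∎

Thus the factorized form of the decomposition in [1] persists for $\widehat{sl}_n$ at every level, with the varieties $X_{r,\beta}$ in place of $\mathbb P^1$. Its reading in terms of irreducible Yangian modules fails for $n\ge3$ and $l\ge2$, and no operators of bounded range can restore it.
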